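\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[H\"older estimate via the Bochner formula]{The H\"older estimate of K\"ahler-Ricci flow via the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chu and Lee that, on a compact K\"ahler manifold with semi-ample canonical line bundle, the normalized K\"ahler-Ricci flow is uniformly bounded in $C^\alpha$ on compact sets away from the singular fibres. We bound the Hessian of the Iitaka map using the Bochner formula and linear estimates, and obtain a uniform $C^1$ bound for the metrics. No blow-up limits or Liouville theorems are needed.
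\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold whose canonical line bundle $K_X$ is semi-ample, and let $\omega(t)$ solve the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_t\omega(t)=-\Ric(\omega(t))-\omega(t),\qquad \omega(0)=\omega_0 .
\end{equation}
The solution exists for all $t\geq0$ \cite{Cao,TZ,Ts}. A suitable power of $K_X$ defines the Iitaka map $f:X\to\Sigma$, which has connected fibres and a normal projective variety as its image. Let $S\subset\Sigma$ consist of the singular points of $\Sigma$ and the critical values of $f$. The fibres $X_z=f^{-1}(z)$ with $z\notin S$ are Calabi-Yau manifolds. We write $m=\dim\Sigma$ and $n=\dim X-m$. When $m=0$ or $n=0$, the flow converges locally smoothly off $f^{-1}(S)$ by the works just cited, so we assume $m,n>0$.

Song-Tian \cite{ST1,ST2} showed that $\omega(t)$ converges weakly to the pull-back of a generalized K\"ahler-Einstein metric $\omega_\Sigma$ on $\Sigma\setminus S$. Fong-Zhang \cite{FZ} determined the rate at which the fibres shrink, and Tosatti-Weinkove-Yang \cite{TWY} proved $C^0_{\mathrm{loc}}$ convergence off $f^{-1}(S)$. The blow-up method of Hein-Tosatti \cite{HT} was carried over to the flow by Fong-Lee \cite{FL}, for mutually biholomorphic regular fibres, and by Chu-Lee \cite{CL}, who proved a $C^\alpha$ estimate in general. Hein-Lee-Tosatti \cite{HLT} later obtained estimates of all orders from an asymptotic expansion, again proved by blow-up. In these arguments one measures H\"older norms in the shrinking metrics and rules out several kinds of limits, some of which require a second blow-up, by Liouville theorems on $\mathbb{C}^{m+n}$, $\mathbb{C}^m\times X_z$ and $\mathbb{C}^m$.

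Our purpose is to prove the theorem of Chu-Lee \cite[Theorem 1.1]{CL} directly. The argument gives one full derivative.

\begin{thm}\label{main}
Let $(X,\omega_X)$ be a compact K\"ahler manifold with $K_X$ semi-ample, and let $\omega(t)$ solve \eqref{flow}. For every compact set $K\subset X\setminus f^{-1}(S)$,
\[
\sup_{t\geq0}\|\omega(t)\|_{C^1(K,\omega_X)}<\infty .
\]
Consequently $\sup_{t\geq0}\|\omega(t)\|_{C^\alpha(K,\omega_X)}<\infty$ for every such $K$ and every $\alpha\in(0,1)$.
\end{thm}

The $C^1$ bound is also a consequence of \cite{HLT}; what is new here is the proof. We take three estimates for the flow from the literature: the equivalence with a model metric, the convergence of the volume form, and the local Calabi estimate. All three are also used in \cite{CL}. We do not use the scalar curvature bound, and we bypass estimates in shrinking H\"older norms altogether.

The idea is to work with the inverse metric. Let $z^i$ be holomorphic coordinates on the base and $y^q$ local coordinates along the fibres. The norm $\Theta$ of the Hessians $\nabla\partial z^i$ is controlled by $|\nabla g^{i\bar j}|$ and $e^{-t/2}|\nabla g^{i\bar q}|$. Near a point where $\Theta$ has a large weighted maximum $M$, we show that both are small compared with $M$. The functions $g^{i\bar j}$ have small local oscillation and solve a heat equation with source $O(M^2)$, so their gradients are $o(M)$. Differentiating the Monge-Amp\`ere equation of the fibres once then gives $g^{i\bar q}=o(M)$. Finally, the heat equation for $g^{i\bar q}$ gives $e^{-t/2}|\nabla g^{i\bar q}|=o(M)$.

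Several ingredients have earlier sources. The Bochner formula for the matrix $(g^{i\bar j})$, and the relation between its determinant and the fibre volume form, were used by Li-Li-Zhang \cite{LLZ} to prove the Liouville theorem on cylinders. The trace of that formula is the parabolic Schwarz lemma of \cite{ST1}. Lemma \ref{lower} below is due to \cite{ST3,TWY}, and we include a proof that follows \cite{TWY}. Gradient estimates for the heat equation along the Ricci flow are well known \cite{BCP,Zh}. That small oscillation compensates for quadratic growth in the gradient is a classical principle for elliptic systems \cite{HW}. Differentiating a fibrewise Monge-Amp\`ere equation along a lifted vector field is standard in the study of families, see for instance \cite{BCS}.

\section{Preliminary}

Throughout, $g=g(t)$ is the metric of $\omega=\omega(t)$ and $\nabla$ is its Levi-Civita connection. Norms and Hermitian products are taken with respect to $g$ unless we say otherwise. We put $\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$ and $\Box=\partial_t-\Delta$, and we omit $f^*$ from the notation.

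\subsection{Known estimates for K\"ahler-Ricci flow}

We recall the set-up of \cite{ST2}, see also \cite[Section 5.7]{To}. On $X\setminus f^{-1}(S)$ there is a smooth form $\omega_F=\omega_0+\ddb\rho$ which restricts to a Ricci-flat K\"ahler metric on each fibre. The K\"ahler metric $\omega_\Sigma$ on $\Sigma\setminus S$ satisfies $\ddb\log(\omega_F^n\wedge\omega_\Sigma^m)=\omega_\Sigma$. Define
\begin{equation}\label{defv}
v=\log\frac{e^{nt}\omega^{m+n}}{\binom{m+n}{n}\omega_F^n\wedge\omega_\Sigma^m}.
\end{equation}
Then \eqref{flow} reads $\partial_t\omega=\ddb v+\omega_\Sigma-\omega$. Taking the trace gives
\begin{equation}\label{boxv}
\Box v=\tr_\omega\omega_\Sigma-m,
\end{equation}
and integrating in time gives
\begin{equation}\label{potential}
e^t\omega=(e^t-1)\omega_\Sigma+\omega_F+\ddb\psi,\qquad \psi=-\rho+\int_0^te^sv(s)\,ds .
\end{equation}

\begin{thm}[{\cite{FZ}, \cite[Lemma 3.1]{TWY}}]\label{known}
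Let $K\subset X\setminus f^{-1}(S)$ be compact.
\begin{enumerate}
\item[(i)] There is $C$ such that $C^{-1}(\omega_\Sigma+e^{-t}\omega_0)\leq\omega(t)\leq C(\omega_\Sigma+e^{-t}\omega_0)$ on $K$ for all $t\geq0$.
\item[(ii)] $v\to0$ uniformly on $K$ as $t\to\infty$.
\end{enumerate}
\end{thm}

The next statement is the local Calabi estimate of Sherman-Weinkove \cite[Theorem 1.1]{SW} after a rescaling. It appears in this form in \cite[Section 2]{TWY}.

\begin{prop}\label{calabi}
Let $\omega(t)$, $t\geq0$, solve \eqref{flow} on a polydisc in $\mathbb{C}^m\times\mathbb{C}^n$, and suppose that it is uniformly equivalent to $\omega_{\mathbb{C}^m}+e^{-t}\omega_{\mathbb{C}^n}$. Then on each relatively compact subset, the Christoffel symbols $\Gamma=(\Gamma^c_{ab})$ of $g(t)$ satisfy $|\Gamma|^2\leq Ce^t$, with $C$ independent of $t$.
\end{prop}

\subsection{The heat equation along the flow}

Suppose that $\Box u=\Box u'=0$ on an open set. The Ricci term in the Bochner formula cancels the one in $\partial_tg^{a\bar b}$, so that
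\begin{equation}\label{bochner}
\Box\langle\partial u,\partial u'\rangle=\langle\partial u,\partial u'\rangle-\langle\nabla\partial u,\nabla\partial u'\rangle .
\end{equation}
This applies to holomorphic coordinates $x^a$. If $\Gamma^c$ denotes the $2$-tensor $\Gamma^c_{ab}\,dx^a\otimes dx^b=-\nabla\partial x^c$, we get
\begin{equation}\label{inverse}
\Box g^{a\bar b}=g^{a\bar b}-\langle\Gamma^a,\Gamma^b\rangle .
\end{equation}
Since \eqref{bochner} contains no curvature, the constant in the following gradient estimate is not affected by the collapsing.

\begin{prop}\label{gradient}
Let $V\subset X$ be open, $0<\sigma\leq1$ and $I=[t_0-\sigma^2,t_0]\subset[0,\infty)$. Let $\zeta\in C_c^\infty(V)$ satisfy $0\leq\zeta\leq1$, and $|\nabla\zeta|^2+|\Delta\zeta|\leq A\sigma^{-2}$ on $V\times I$. Then every smooth function $u$ on $V\times I$ satisfies, at time $t_0$,
\[
\zeta|\nabla u|\leq C(A)\Big(\sigma^{-1}\sup_{V\times I}|u|+\sigma\sup_{V\times I}|\Box u|\Big).
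\]
\end{prop}

\begin{proof}
We may take $u$ real. Suppose first that $\Box u=0$ near $\supp\zeta$ for $t\in[s,t_0]$, where $t_0-\sigma^2\leq s<t_0$. By \eqref{bochner} and the Cauchy-Schwarz inequality, there is $C_1=C_1(A)$ with
\[
\Box(\zeta^2|\partial u|^2)\leq C_1\sigma^{-2}|\partial u|^2 .
\]
As $\Box u^2=-2|\partial u|^2$, the function $(t-s)\zeta^2|\partial u|^2+(C_1+1)u^2$ is a subsolution on $\{\zeta>0\}\times[s,t_0]$. Its first term vanishes on the parabolic boundary. The maximum principle gives
\begin{equation}\label{homog}
\zeta|\nabla u|(\cdot,t_0)\leq C(A)(t_0-s)^{-1/2}\sup|u| .
\end{equation}

In general, multiply $\Box u$ by a cut-off function to obtain a smooth $F$ on $X\times I$ which equals $\Box u$ near $\supp\zeta$ and satisfies $|F|\leq N:=\sup|\Box u|$. For $s\in I$, let $u_s$ solve $\Box u_s=0$ on $X\times[s,t_0]$ with $u_s(\cdot,s)=F(\cdot,s)$. Then $|u_s|\leq N$. The function $\tilde u(\cdot,t)=\int_{t_0-\sigma^2}^tu_s(\cdot,t)\,ds$ satisfies $\Box\tilde u=F$ and $|\tilde u|\leq\sigma^2N$. Applying \eqref{homog} to each $u_s$ and integrating in $s$ gives $\zeta|\nabla\tilde u|(\cdot,t_0)\leq 2C(A)\sigma N$. It remains to apply \eqref{homog} to $u-\tilde u$, with $s=t_0-\sigma^2$.
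\end{proof}

\section{$C^1$ estimate of K\"ahler-Ricci flow}

Fix holomorphic coordinates $z=(z^1,\dots,z^m)$ identifying an open subset of $\Sigma\setminus S$ with the ball $B_4(0)\subset\mathbb{C}^m$, and write $\omega_\Sigma=\sqrt{-1}h_{i\bar j}\,dz^i\wedge d\bar z^j$. Set
\[
U_r=f^{-1}\big(\overline{B_r(0)}\big),\qquad Q_\sigma(z,t)=f^{-1}(B_\sigma(z))\times[t-\sigma^2,t].
\]
Since $f$ is a submersion there, we can cover $U_3$ by finitely many holomorphic charts of the form $(z,y)=(z^1,\dots,z^m,y^1,\dots,y^n)$, each relatively compact in a larger such chart. Choose $r_0>0$ so that every point of $U_3$ lies in one of these charts, say with coordinates $(z_0,y_0)$, which contains the whole set $\{|z-z_0|<r_0,\ |y-y_0|<r_0\}$. The indices $i,j,k$ refer to $z$, the indices $p,q,l$ to $y$, and $a,b,c,d$ to all coordinates. Constants $C$ are independent of $t$ and of the point of $U_3$.

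The functions $g^{i\bar j}=\langle dz^i,dz^j\rangle$ and the tensors $\Gamma^i=-\nabla\partial z^i$ do not depend on the choice of $y$. So the quantities
\[
\Theta=\Big(\sum_i|\Gamma^i|^2\Big)^{1/2},\qquad G=\sum_{i,j}|\nabla g^{i\bar j}|
\]
are defined on all of $U_3$. Theorem \ref{main} will follow from the next result.

\begin{thm}\label{hessian}
There is $C$ such that $\Theta\leq C$ on $U_{1/2}\times[0,\infty)$.
\end{thm}

We first record what the results of Section 2 say in our charts. By Theorem \ref{known}(i),
\begin{equation}\label{equiv}
C^{-1}(\omega_{\mathbb{C}^m}+e^{-t}\omega_{\mathbb{C}^n})\leq\omega\leq C(\omega_{\mathbb{C}^m}+e^{-t}\omega_{\mathbb{C}^n}).
\end{equation}
Hence $|\Gamma|^2$ is comparable to $\Theta^2+e^{-t}\sum_p|\Gamma^p|^2$, and Proposition \ref{calabi} gives
\begin{equation}\label{rough}
\Theta\leq Ce^{t/2},\qquad|\Gamma^p|\leq Ce^t,\qquad|\partial_lg_{p\bar q}|\leq Ce^{-t}.
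\end{equation}
The last bound holds because $\partial_lg_{p\bar q}=\Gamma^c_{lp}g_{c\bar q}$ and the three vectors involved have length $O(e^{-t/2})$. From $\partial_ag^{i\bar c}=-\Gamma^i_{ab}g^{b\bar c}$ we get $|\Gamma^i|^2=g_{d\bar c}\langle\partial g^{i\bar c},\partial g^{i\bar d}\rangle$. Since $|\bar\partial g^{i\bar j}|=|\partial g^{j\bar i}|$, it follows from \eqref{equiv} that
\begin{equation}\label{split}
C^{-1}G\leq\Theta\leq CG+Ce^{-t/2}\sum_{i,q}|\nabla g^{i\bar q}| .
\end{equation}

Let $x_0=(z_0,y_0)\in U_2$, $t_0\geq1$ and $0<\sigma\leq1$, and let $V$ be one of the sets
\begin{enumerate}
\item[(a)] $f^{-1}(B_\sigma(z_0))$;
\item[(b)] $\{|z-z_0|<\sigma,\ |y-y_0|<r_0\}$, provided that $\sigma\leq e^{-t_0/2}\leq r_0$.
\end{enumerate}
Take a standard bump function of $(z-z_0)/\sigma$ in case (a), and multiply it by one of $(y-y_0)/r_0$ in case (b). By \eqref{equiv}, this function $\zeta$ satisfies $|\nabla\zeta|^2+|\Delta\zeta|\leq C\sigma^{-2}$ for $t\leq t_0$. So in both cases Proposition \ref{gradient} gives
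\begin{equation}\label{grad}
|\nabla u|(x_0,t_0)\leq C\big(\sigma^{-1}\sup|u|+\sigma\sup|\Box u|\big),
\end{equation}
with suprema over $V\times[t_0-\sigma^2,t_0]$.

Next, consider the rescaled fibre metrics $\hat\omega=e^t\omega|_{X_z}$, with components $\hat g_{p\bar q}=e^tg_{p\bar q}$. By \eqref{equiv} and \eqref{rough}, they are uniformly equivalent to $\omega_F|_{X_z}$ and uniformly bounded in $C^1(X_z)$. The block determinant formula says $\det(g_{p\bar q})=\det(g_{a\bar b})\det(g^{i\bar j})$. Together with \eqref{defv} and \eqref{potential}, it gives on each fibre
\begin{equation}\label{fibreMA}
\hat\omega=\omega_F+\ddb\psi,\qquad\hat\omega^n=e^vD\,\omega_F^n,
\end{equation}
where $D=\det(g^{i\bar j})\det(h_{i\bar j})$.

We need two lemmas. The first contains the lower order estimates.

\begin{lma}[\cite{ST3,TWY}]\label{lower}
We have $|\nabla v|\leq C$ on $U_2\times[1,\infty)$. Moreover $g^{i\bar j}\to h^{i\bar j}$ uniformly on $U_2$ as $t\to\infty$.
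\end{lma}

\begin{proof}
Put $w=\tr_\omega\omega_\Sigma-m=g^{i\bar j}h_{i\bar j}-m$. Both $v$ and $\Box v=w$ are bounded on $U_3\times[0,\infty)$, so the first assertion is \eqref{grad} in case (a) with $\sigma=1$.

By \eqref{inverse} and \eqref{split}, $\Box w\leq C+C\Theta-C^{-1}\Theta^2\leq C$. Given $\delta\in(0,1)$, let $t_0$ be so large that $|v|\leq\delta^2$ on $U_3\times[t_0-1,t_0]$. For $|z_0|\leq2$, consider on the closure of $Q_1(z_0,t_0)$ the function
\[
P=w-\delta^{-1}v-L\big(|z-z_0|^2+t_0-t\big),\qquad L=1+\sup_{U_3\times[0,\infty)}|w| .
\]
On the parabolic boundary $P\leq0$. At a maximum point not on the parabolic boundary, $0\leq\Box P\leq C-\delta^{-1}w$, so $w\leq C\delta$ and $P\leq C\delta$ there. Thus $P\leq C\delta$ everywhere, and in particular $w\leq C\delta$ on $X_{z_0}$ at time $t_0$. This shows that $w\leq o(1)$, uniformly on $U_2$ as $t\to\infty$.

Let $\lambda_1,\dots,\lambda_m>0$ be the eigenvalues of $(g^{i\bar j})$ relative to $(h^{i\bar j})$. Then $w=\sum(\lambda_i-1)$ and $D=\prod\lambda_i\leq(1+w/m)^m\leq1+o(1)$. On the other hand, \eqref{fibreMA} gives $\int_{X_z}e^vD\,\omega_F^n=\int_{X_z}\omega_F^n$. Since $v\to0$, it follows that $\int_{X_z}|D-1|\,\omega_F^n\to0$ uniformly in $z$. The function $D$ is uniformly Lipschitz along the fibres with respect to $\omega_F$, because $|\partial_pg^{i\bar j}|\leq Ce^{-t/2}G\leq C$. Hence $D\to1$ uniformly on $U_2$. Therefore
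\[
0\leq\sum_i(\lambda_i-1-\log\lambda_i)=w-\log D\leq o(1),
\]
and every $\lambda_i$ tends to $1$ uniformly.
\end{proof}

The second lemma controls the mixed components of the metric. It improves by a factor $e^{-t/2}$ on the bounds given by \eqref{equiv} wherever $G$ is bounded.

\begin{lma}\label{mixed}
For $|z|\leq2$ and $t\geq1$, we have on $X_z$, in each of our charts,
\[
e^t|g_{j\bar q}|+|g^{i\bar q}|\leq C\Big(1+\sup_{X_z}G(\cdot,t)\Big).
\]
\end{lma}

\begin{proof}
In this proof, norms on $X_z$ are taken with respect to $\omega_F|_{X_z}$. We use two standard estimates for a function $u$ on the compact connected manifold $X_z$:
\begin{equation}\label{elliptic}
\|du\|_{C^0(X_z)}\leq C\|\Delta_{\hat\omega}u\|_{C^0(X_z)},\qquad\|du\|_{C^1(X_z)}\leq C\|\Delta_{\omega_F}u\|_{C^1(X_z)}.
\end{equation}
Indeed, the Poincar\'e inequality bounds the $L^2$ norm of $u$ minus its mean by that of its Laplacian, and one then applies the Calder\'on-Zygmund and Schauder estimates \cite[Theorems 9.11 and 6.2]{GT}. The constants are uniform because $\hat\omega$ is uniformly positive and bounded in $C^1(X_z)$.

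On $X_z$ we have $\Delta_{\omega_F}\psi=\tr_{\omega_F}\hat\omega-n$, which is bounded in $C^1(X_z)$. By \eqref{elliptic},
\begin{equation}\label{psi}
|\psi_p|+|\psi_{pl}|+|\psi_{p\bar q}|\leq C .
\end{equation}

By a partition of unity, fix a smooth $(1,0)$ vector field $\xi$ on $f^{-1}(B_4(0))$ which lifts $\partial/\partial z^j$. In a chart $\xi=\partial_j+\xi^l\partial_l$, and $|\xi|_g\leq C$ by \eqref{equiv}. Let $g^F_{a\bar b}$ be the components of $\omega_F$. Then \eqref{fibreMA} reads
\[
\log\det\big(g^F_{p\bar q}+\psi_{p\bar q}\big)=v+\log D+\log\det\big(g^F_{p\bar q}\big).
\]
We apply $\xi$ to this equation. The commutator
\[
(\xi\psi)_{p\bar q}-\xi(\psi_{p\bar q})=(\partial_p\partial_{\bar q}\xi^l)\psi_l+(\partial_p\xi^l)\psi_{l\bar q}+(\partial_{\bar q}\xi^l)\psi_{lp}
\]
contains only fibre derivatives of $\psi$, so it is bounded by \eqref{psi}. Using Lemma \ref{lower}, we obtain
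\[
|\Delta_{\hat\omega}(\xi\psi)|\leq|\xi v|+|\xi\log D|+C\leq C(1+G).
\]
The function $\xi\psi$ is defined on all of $X_z$, so \eqref{elliptic} gives $|(\xi\psi)_{\bar q}|\leq C(1+\sup_{X_z}G)$. By \eqref{potential},
\[
e^tg_{j\bar q}=g^F_{j\bar q}+\psi_{j\bar q}=g^F_{j\bar q}+(\xi\psi)_{\bar q}-(\xi^l\psi_l)_{\bar q},
\]
and the last term is bounded by \eqref{psi}. This proves the estimate for $g_{j\bar q}$. The estimate for $g^{i\bar q}$ follows from the identity $g^{i\bar q}\hat g_{p\bar q}=-g^{i\bar k}e^tg_{p\bar k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hessian}]
Let $\kappa\in(0,1)$ be a small constant to be chosen; the constants $C$ below do not depend on it. By Lemma \ref{lower}, there is $t_\kappa\geq2$ such that $e^{-t_\kappa/2}\leq r_0$ and
\begin{equation}\label{small}
|g^{i\bar j}-h^{i\bar j}|\leq\kappa^4\quad\text{on }U_2\times[t_\kappa-1,\infty).
\end{equation}
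Given $T>0$, let $(x_0,t_0)$ be a maximum point of $(1-|z|)\Theta$ on $U_1\times[0,T]$. Put $z_0=f(x_0)$ and $M=\Theta(x_0,t_0)$. If $t_0\leq t_\kappa$, or $M\leq\kappa^{-2}$, or $(1-|z_0|)M\leq4$, then the maximum is bounded independently of $T$; in the first case this is \eqref{rough}. So it suffices to show that, for a small enough $\kappa$ independent of $T$, the inequalities
\[
t_0>t_\kappa,\qquad\kappa^2M>1,\qquad(1-|z_0|)M>4
\]
cannot all hold.

Suppose that they do. If $|z-z_0|<2/M$, then $1-|z|>\frac12(1-|z_0|)$. Hence
\[
\Theta\leq2M\quad\text{on }Q_{2/M}(z_0,t_0)\subset U_1\times[t_0-1,t_0].
\]
We estimate the two terms on the right of \eqref{split} in turn.

\medskip

{\bf The base components.} On $Q_{2/M}(z_0,t_0)$, the function $u=g^{i\bar j}-h^{i\bar j}$ satisfies $|u|\leq\kappa^4$ by \eqref{small}, and $|\Box u|\leq CM^2$ by \eqref{inverse}. At each point of $Q_{1/M}(z_0,t_0)$ we apply \eqref{grad} in case (a), with $\sigma=\kappa^2/M$. This gives $|\nabla u|\leq C\kappa^2M$. Since $|\nabla h^{i\bar j}|\leq C\leq C\kappa^2M$, we conclude that
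\begin{equation}\label{base}
G\leq C\kappa^2M\quad\text{on }Q_{1/M}(z_0,t_0).
\end{equation}

\medskip

{\bf The mixed components.} Each time slice of $Q_{1/M}(z_0,t_0)$ is a union of fibres. So Lemma \ref{mixed} and \eqref{base} give the first of the following bounds on this set, and then \eqref{inverse} and \eqref{rough} give the second:
\[
|g^{i\bar q}|\leq C\kappa^2M,\qquad|\Box g^{i\bar q}|\leq|g^{i\bar q}|+|\Gamma^i||\Gamma^q|\leq Ce^{t_0}M .
\]
Take $\sigma=\kappa e^{-t_0/2}$. By \eqref{rough} we have $M\leq Ce^{t_0/2}$, so $\sigma\leq C\kappa/M\leq1/M$ if $\kappa$ is small. Thus we may apply \eqref{grad} in case (b) at $(x_0,t_0)$, and we obtain
\begin{equation}\label{mix}
e^{-t_0/2}|\nabla g^{i\bar q}|(x_0,t_0)\leq C\big(\kappa^{-1}\cdot\kappa^2M+\kappa M\big)\leq C\kappa M .
\end{equation}

Substituting \eqref{base} and \eqref{mix} into \eqref{split} at $(x_0,t_0)$ gives $M\leq C\kappa M$. This is impossible once $\kappa<1/C$.
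\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The flow is smooth on $X\times[0,1]$, and $K$ is covered by finitely many sets of the form $U_{1/2}$. So it suffices to bound $g_{b\bar c}$ and its first derivatives in our charts, on $U_{1/2}\times[1,\infty)$. The bound on $g_{b\bar c}$ is \eqref{equiv}.

By Theorem \ref{hessian} and \eqref{split}, $G\leq C$ on $U_{1/2}$. Then Lemma \ref{mixed} and \eqref{equiv} give
\begin{equation}\label{row}
|g_{p\bar c}|\leq Ce^{-t}\quad\text{for all }p\text{ and }c.
\end{equation}
The coordinate vector fields have bounded $g$-length. Hence $|\Gamma^i_{ab}|\leq C$ by Theorem \ref{hessian}, and $|\Gamma^p_{ab}|\leq Ce^t$ by \eqref{rough}. Therefore
\[
|\partial_ag_{b\bar c}|=\big|\Gamma^i_{ab}\,g_{i\bar c}+\Gamma^p_{ab}\,g_{p\bar c}\big|\leq C+Ce^te^{-t}\leq C .
\]
The antiholomorphic derivatives are the conjugates of these, so the $C^1$ estimate is proved. Applying it on a compact neighbourhood of $K$ gives the $C^\alpha$ estimate on $K$ for every $\alpha\in(0,1)$.
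\end{proof}

\begin{rem}
Lemma \ref{mixed} and \eqref{row} give $g^{i\bar k}g_{j\bar k}=\delta^i_j-g^{i\bar q}g_{j\bar q}=\delta^i_j+O(e^{-t})$ on $U_{1/2}$. So $g_{j\bar k}\to h_{j\bar k}$ by Lemma \ref{lower}, while the other components of $g$ tend to $0$. Interpolating with the $C^1$ bound, we recover the convergence $\omega(t)\to f^*\omega_\Sigma$ in $C^\alpha_{\mathrm{loc}}(X\setminus f^{-1}(S))$ for every $\alpha\in(0,1)$.
\end{rem}

\end{document}
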